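\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}

\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\enspace}{\quad$\square$\par\medskip}
\renewcommand{\labelenumi}{{\rm\roman{enumi})}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\begin{center}
{\large\sc Categorical Quotients of Normal Prevarieties}

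\medskip

{\large\sc Exist in Codimension Two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\sc Abstract.}\enspace
We show that for any group action on a normal prevariety, the
obstruction to a categorical quotient in the category of varieties has
codimension at least three in the quotient space. In particular, the
quotient exists whenever an algebraic group acts with an orbit of
codimension at most two. Without normality both bounds drop by one.
All these bounds are optimal.}

\section*{Introduction}

Let a group $G$ act by automorphisms on a prevariety $X$ over an
algebraically closed field $k$. Given a category $\mathfrak K$ of
spaces, a {\it $\mathfrak K$--quotient} is an invariant morphism from
$X$ to an object of $\mathfrak K$ through which all other such
morphisms factor uniquely. We consider the categories AV of varieties,
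PV of prevarieties and AS of separated algebraic spaces of finite type.
Since $X$ itself need not be separated, an AV--quotient is also called
a {\it $G$--invariant separation}.

A'Campo--Neuen and Hausen \cite[Theorem~4.1]{AH1} proved that an
invariant separation exists if $X$ is a complex toric prevariety and
$G$ is a subtorus of codimension at most two in the big torus. It is
enough that all invariant maps to varieties are invariant under such a
subtorus. They also gave counterexamples in codimension three. Later
existence results for subtorus actions assume that the toric quotient
is weakly proper and of the expected dimension \cite{A}, or admit only
divisorial varieties \cite{AH2}. Outside the toric setting,
Bia\l ynicki-Birula \cite{BB} proposed constructible sets as quotient
spaces. Arzhantsev, Celik and Hausen \cite{ACH} characterized the
existence of AV--quotients for actions in which every invariant
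hypersurface is the zero set of an invariant function. For the trivial
group, Ferrand and Kahn \cite{FK} obtained a separation of a normal
prevariety after removing a closed subset of codimension at least two.

Here we show that the theorem of \cite{AH1} needs neither a toric
structure nor any assumption on the group or the characteristic.
Moreover, it is the low--dimensional case of a statement valid in all
dimensions. Let $d$ be the largest dimension of the image of an
invariant regular map from $X$ to a variety.

\medskip

\noindent{\bf Theorem.}\enspace{\sl
If $X$ is normal, then there is a dominant invariant regular map
$p\colon X\to Y$ to a normal variety of dimension $d$ with the
following properties, where $Y_0$ denotes the interior of $p(X)$.
\begin{enumerate}
\item Every invariant regular map from $X$ to a variety is constant on
the fibres of $p$, and the induced map on $Y_0$ is regular.
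\item The set $p(X)\setminus Y_0$ has codimension at least three in $Y$.
\end{enumerate}
In particular, if $d\le2$, then $X$ has a $G$--invariant separation.}

\medskip

The hypothesis of \cite[Theorem~4.1]{AH1} implies $d\le2$, so that
result is a special case. We complete the picture as follows.

\begin{enumerate}
\item For arbitrary $X$, a version of the theorem holds with
codimension two in place of three. So $d\le1$ always suffices for
existence (Section~5).
\item If an algebraic group acts on a normal prevariety with an orbit
of codimension at most two, there is an AS--quotient. If it has an
orbit of codimension at most one, there is a PV--quotient (Section~6).
\item The number three is optimal for every $d\ge3$, even for a group
of order three acting on a smooth variety (Section~7).
\item There is a free $k^*$--action on a non--normal quasiaffine
threefold which has no AV--quotient (Section~8).
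\end{enumerate}

Thus the counterexamples in \cite[Sections~5 and~7]{AH1} have the least
possible codimension among all algebraic group actions on normal
prevarieties.

The proof rests on two local results. In Section~1 we extend rational
maps over a set that does not depend on the map. In Section~2 we make
images open at points of codimension two, by the method of Zariski's
work on Hilbert's fourteenth problem \cite{Za}. Section~3 provides
candidates for the quotient, and the theorem is proved in Section~4.

\section*{Notation}

A {\it prevariety} is an integral scheme of finite type over $k$, and a
{\it variety} is a separated prevariety. Points need not be closed, but
``constant on the fibres'' refers to closed points. The codimension of
$\eta\in Y$ is $\dim\OO_{Y,\eta}$. For a dominant regular map
$p\colon X\to Y$ we regard $k(Y)$ as a subfield of $k(X)$ and write
$\Int(p)$ for the interior of $p(X)$. Since $p(X)$ is constructible, a
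point lies in $\Int(p)$ if and only if all its generizations, including
the point itself, lie in $p(X)$.

The group will enter mainly through its field of invariants. Fix any
field $K$ with $k\subset K\subset k(X)$. For a regular map
$f\colon X\to Z$ to a variety, let $K_f\subset k(X)$ be the function
field of $\ol{f(X)}$. We call $f$ a {\it $K$--map} if $K_f\subset K$.
A {\it $K$--separation} is a $K$--map $q\colon X\to Q$ through which
every $K$--map factors uniquely. It is surjective: if it missed a closed
point $z$, the identity of $Q$ would factor through $Q\setminus\{z\}$.
We put
$$ d:=\max\{\dim\ol{f(X)};\ f\text{ a $K$--map}\}\ \le\ \trdeg_kK. $$
Regular maps to a variety are determined by their restrictions to the
generic point. So for $K=k(X)^G$ the $K$--maps are exactly the
$G$--invariant regular maps to varieties. For an algebraic group
action, $\trdeg_k k(X)^G$ is at most the codimension of any orbit,
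because general orbits have maximal dimension and invariant functions
are constant on them.

If $p\colon X\to Y$ is dominant and $K_f\subset k(Y)$, then $\wt f$
denotes the rational map from $Y$ to $Z$ with $f=\wt f\circ p$. As $Z$
is separated, this identity holds over the whole open set on which
$\wt f$ is regular.

We use {\it Zariski's Main Theorem} in the following form
\cite[Tag~03GW]{St}. Let $\varphi\colon Y'\to Y$ be a birational
regular map of varieties such that $\OO_Y$ is integrally closed in
$\varphi_*\OO_{Y'}$. If $\varphi$ is quasifinite at $\eta'$, then it is
an isomorphism over a neighbourhood of $\varphi(\eta')$. In particular,
if $Y$ is normal and $\varphi$ is injective on closed points, then
$\varphi$ is an open embedding.

\section{Uniform Extension of Rational Maps}

A rational map that is regular at the generic point of a subvariety $A$
is regular along a dense open subset of $A$. We show that a single open
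subset serves for all rational maps that become regular on a given $X$.

\begin{proposition}\label{uniform}
Let $p\colon X\to Y$ be a dominant regular map from a prevariety to a
normal variety, let $\eta\in p(X)$ and put $A:=\ol{\{\eta\}}$. There is
a dense open $A_0\subset A$ with the following property. If
$f\colon X\to Z$ is a regular map to a variety with $K_f\subset k(Y)$,
and $\wt f$ is regular at $\eta$, then $\wt f$ is regular at every point
of $A_0$.
\end{proposition}

We shall pull back a local equation of a polar divisor, as Celik
\cite{Ce} did for one of the examples of \cite{AH1}. On a singular $Y$
such an equation need not exist. The next lemma allows us to work on a
smooth variety above $Y$.

\begin{lemma}\label{dichotomy}
Let $\pi\colon W\to Y$ be a proper surjective regular map of varieties,
let $\eta\in Y$ and $A:=\ol{\{\eta\}}$. There is a dense open
$A_1\subset A$ with the following property. If the support $P$ of an
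effective Cartier divisor on $W$ misses $\pi^{-1}(\eta)$, then for every
closed $y\in A_1$ the set $P\cap\pi^{-1}(y)$ is a union of connected
components of $\pi^{-1}(y)$.
\end{lemma}

\begin{pf}
Shrinking $Y$ around $\eta$, we achieve that all irreducible components
of $\pi^{-1}(A)$ dominate $A$. Let $E_1,\dots,E_r$ be their
normalizations, with Stein factorizations $E_i\to A_i\to A$. Since
$E_i$ is normal, $k(A_i)$ is algebraically closed in $k(E_i)$, so the
generic fibre of $E_i\to A_i$ is geometrically irreducible. After
shrinking $Y$ again, all closed fibres of $E_i\to A_i$ are irreducible
of dimension $e_i:=\dim E_i-\dim A$. We show that now $A_1:=A$ works.

Let $P$ be as in the statement. Its inverse image $P_i\subset E_i$ is
empty or of pure codimension one, and it does not dominate $A_i$. If a
closed fibre $F$ of $E_i\to A_i$ meets $P_i$, then
$$ \dim(F\cap P_i)\ \ge\ (\dim E_i-1)-(\dim A-1)\ =\ e_i, $$
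and hence $F\subset P_i$. Now $\pi^{-1}(y)$ is the union of the images
of finitely many such $F$. Each image is closed, and is either contained
in $P$ or disjoint from $P$. So $P\cap\pi^{-1}(y)$ is open and closed in
$\pi^{-1}(y)$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{uniform}]
By \cite[Theorem~4.1]{dJ} there is a proper, surjective, generically
finite map $\pi\colon W\to Y$ with a smooth variety $W$. Let $\Gamma$ be
a reduced irreducible component of $X\times_YW$ that maps onto $X$. It
dominates $Y$, so the projection $q\colon\Gamma\to W$ is dominant. Fix
$\xi\in\Gamma$ above $\eta$.

Call a prime divisor $D\subset\Gamma$ {\it contracted} if $\ol{q(D)}$
has codimension at least two in $W$. Such a divisor misses the dense
open set where $q$ is flat, so there are only finitely many. Remove from
$\ol{\{\xi\}}$ all contracted divisors that do not contain $\xi$, and
call the remaining set $C$. Then $\pi(q(C))$ is constructible and dense
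in $A$. With $A_1$ from Lemma~\ref{dichotomy}, choose a dense open
subset $A_0$ of $A$ inside $A_1\cap\pi(q(C))$.

Let $f$ be as in the statement; we may take it dominant. It suffices to
treat a closed point $y\in A_0$. Choose a closed point $x\in C$ above
$y$ and put $w:=q(x)$. Let $f'\colon\Gamma\to Z$ be induced by $f$, and
let $Z_0$ be an affine open neighbourhood of $f'(x)$. It contains
$f'(\xi)=\wt f(\eta)$. Thus every nonzero $g\in\OO(Z_0)\subset k(Y)$
lies in both $\OO_{Y,\eta}$ and $\OO_{\Gamma,x}$. We have to show
$g\in\OO_{Y,y}$.

Let $P$ be the support of the polar divisor of $g$ on $W$. It misses
$\pi^{-1}(\eta)$. Suppose that $w\in P$, and write $g=a/b$ with coprime
elements of the factorial ring $\OO_{W,w}$. Then $b$ is a nonzero
nonunit of $\OO_{\Gamma,x}$, so it vanishes on a prime divisor
$D\subset\Gamma$ through $x$. Since $g\in\OO_{\Gamma,x}$, also $a=gb$
vanishes on $D$. Hence $D$ is contracted and $q(D)\subset P$. As
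$x\in C$, we get $\xi\in D$ and so $q(\xi)\in P\cap\pi^{-1}(\eta)$, a
contradiction.

Thus $w\notin P$. By Lemma~\ref{dichotomy}, the function $g$ is regular
along a whole connected component of $\pi^{-1}(y)$. If $W\to Y'\to Y$
is the Stein factorization, then $g$ is therefore regular at a point
$y'\in Y'$ above $y$. Since $Y$ is normal, going--down holds for
$Y'\to Y$. So the generic point of any prime divisor through $y$ lifts
to a generization of $y'$, and $g$ has no pole along that divisor. It
follows that $g\in\OO_{Y,y}$.
\end{pf}

\section{Images Near a Point of Codimension Two}

Let $p\colon X\to Y$ be a dominant regular map to a variety. For later
use we allow $X$, in this section only, to be a finite disjoint union of
prevarieties each of which dominates $Y$. For nonempty open
$V\subset Y$ set
$$ \cA(V):=\{g\in k(Y);\ p^*g\text{ is regular on }p^{-1}(V)\}. $$
This is a quasicoherent $\OO_Y$--algebra, because $p_*\OO_X$ is
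quasicoherent. Every quasicoherent subalgebra $\cB\subset\cA$ of finite
type gives a variety $Y_\cB:=\Spec_Y\cB$, affine and birational over
$Y$, and a lifting $p_\cB\colon X\to Y_\cB$ of $p$. The sheaf $\cA$ is
the directed union of these subalgebras.

\begin{proposition}\label{open}
Let $X$ and $Y$ be normal and let $\eta\in Y$ have codimension two.
\begin{enumerate}
\item The $\OO_{Y,\eta}$--algebra $\cA_\eta$ is finitely generated. So
there is a $\cB$ as above with $\cB_\eta=\cA_\eta$.
\item For any such $\cB$, the map $p_\cB$ sends $p^{-1}(\eta)$ into
$\Int(p_\cB)$.
\end{enumerate}
\end{proposition}

Put $R:=\OO_{Y,\eta}$. By a {\it resolution} we mean a proper birational
morphism $S\to\Spec R$ with $S$ integral and regular. Every integral
scheme that is proper and birational over $R$ is dominated by a
resolution \cite{Li2}. The prime divisors of $S$ in the closed fibre
are called {\it exceptional}. Their intersection matrix is negative
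definite \cite[Lemma~14.1]{Li1}. All other prime divisors are finite
over $R$ and hence affine. We need a local form of Zariski's finiteness
theorem \cite{Za}, and include the classical argument.

\begin{lemma}\label{zariski}
If $\Delta$ is a finite union of prime divisors on a resolution $S$,
then $\OO(S\setminus\Delta)$ is a finitely generated $R$--algebra.
\end{lemma}

\begin{pf}
Suppose that a connected component $\Delta'$ of $\Delta$ consists of
exceptional divisors only. For $0\ne g\in\OO(S\setminus\Delta)$ let $P$
be the part of the polar divisor supported on $\Delta'$. The remaining
poles do not meet $P$, so $0=\ddiv(g)\cdot P\ge-P^2$. This gives $P=0$.
Hence we may discard $\Delta'$. If nothing remains, the algebra is $R$.
So assume that $\Delta\neq\emptyset$ and that each of its connected
components contains a non--exceptional divisor.

There is an effective divisor $H$ with support $\Delta$ and $H\cdot E>0$
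for all exceptional $E\subset\Delta$. Indeed, start with the sum of the
non--exceptional components. As long as the support of $H$ is smaller
than $\Delta$, choose a further component $E$ meeting it, and replace
$H$ by $nH+E$ with $n$ large.

The sheaf $\OO_H(H)$ is ample on each reduced irreducible component of
the proper $R$--scheme $H$, and hence on $H$. So for large $m$ the sheaf
$\OO_H(mH)$ is globally generated and has no first cohomology. From
$$ 0\to\OO_S((m-1)H)\to\OO_S(mH)\to\OO_H(mH)\to0 $$
we see that the maps $H^1(S,\OO_S((m-1)H))\to H^1(S,\OO_S(mH))$ are
eventually surjective. These $R$--modules are noetherian, so the maps
are eventually bijective. Then all sections of $\OO_H(mH)$ lift to $S$,
and $\OO_S(mH)$ is globally generated.

Choose generating sections $s_0,\dots,s_r$ such that $s_0$ has divisor
$mH$. They define a proper morphism $S\to\PP^r_R$ under which
$S\setminus\Delta$ is the inverse image of a standard affine chart. So
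$\OO(S\setminus\Delta)$ is a finite module over
$R[s_1/s_0,\dots,s_r/s_0]$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{open}]
Consider the prime divisors $D\subset X$ whose generic point is mapped
to a nonzero prime of $R$. Let $v_D$ be the restriction of $\ord_D$ to
$k(Y)$. Since $X$ is normal, $\cA_\eta$ is the intersection of the
valuation rings of the $v_D$.

If $D$ is mapped to a prime of height one, then $v_D$ is equivalent to
the valuation of that prime. All but finitely many primes of height one
arise in this way, because $p(X)$ contains a dense open set and the
fibre over such a prime is locally defined by one equation.

Only finitely many $D$ are mapped to $\eta$. In an extension of valued
fields, the transcendence degree of the residue extension is at most
that of the field extension. So the residue field of such a $v_D$ has
transcendence degree at least $\dim Y-1$ over $k$. Hence there is a
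$t_D\in k(Y)$ with $v_D(t_D)=0$ whose residue is transcendental over
$k(\eta)$. Take a resolution $S$ on which these finitely many $t_D$
define morphisms to $\PP^1$. The centre of $v_D$ on $S$ is then a
non--closed point of the closed fibre. So $v_D$ is equivalent to the
valuation of an exceptional divisor.

Altogether, the valuation rings of the $v_D$ are the local rings of all
but finitely many prime divisors of $S$. If $\Delta$ is the union of
the missing ones, then $\cA_\eta=\OO(S\setminus\Delta)$.
Lemma~\ref{zariski} gives i).

We also see that $\cA_\eta$ is a Krull ring with field of fractions
$k(Y)$, defined by the family $(v_D)$. A defining family contains the
valuation of every prime of height one \cite[Theorem~12.3]{Ma}. So each
prime of height one in $\cA_\eta=\cB_\eta$ is the image under $p_\cB$
of the generic point of some $D$. Now let $\xi\in p^{-1}(\eta)$. The
point $p_\cB(\xi)$ lies above $\eta$, so it has codimension at most
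two. Its proper generizations are primes of $\cB_\eta$ of height at
most one and thus lie in $p_\cB(X)$. This proves ii).
\end{pf}

\section{Separating Models}

We return to a prevariety $X$ and a field $k\subset K\subset k(X)$. If
$f$ and $f'$ are $K$--maps, then so is $(f,f')$, and $K_{(f,f')}$ is
the compositum of $K_f$ and $K_{f'}$. So the union $L$ of all $K_f$ is
a subfield of $k(X)$. It is finitely generated over $k$, and therefore
equals one of the $K_f$. Its transcendence degree is $d$.

A {\it model} is a dominant regular map $p\colon X\to Y$ to a variety
with $k(Y)=L$. It is {\it normal} if $Y$ is normal, and {\it separating}
if every $K$--map is constant on its fibres. A model $p'$
{\it dominates} $p$ if $p=\varphi\circ p'$ with a regular map $\varphi$,
which is then birational. For example, $p_\cB$ dominates $p$. A model
that dominates a separating model is separating.

The two lemmas below follow known lines; compare the stabilization of
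fibres in \cite{BB}, the separating subalgebras in
\cite[Section~3]{ACH} and the use of Zariski's Main Theorem in
\cite[Section~5]{AH1}.

\begin{lemma}\label{models}
Separating models exist. Given a model $p$ and a $K$--map $f$, there is
a model which dominates $p$ and through which $f$ factors. If $X$ is
normal, these models can be chosen normal.
\end{lemma}

\begin{pf}
For the second assertion take $(p,f)$, viewed as a map to the closure
of its image. For each model $p\colon X\to Y$ the set $X\times_YX$ is
closed in $X\times X$. Choose $p$ such that this set is minimal. Passing
to $(p,f)$ cannot make it smaller, so $f$ is constant on the fibres of
$p$. Finally, if $X$ is normal, every model lifts to the normalization
of its target.
\end{pf}

\begin{lemma}\label{embedding}
Let $p\colon X\to Y$ be a normal separating model.
\begin{enumerate}
\item If $p'$ is a model with $p=\varphi\circ p'$, then $\varphi$
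restricts to an open embedding $\Int(p')\to\Int(p)$.
\item If $X$ has a $K$--separation, then $p(X)$ is open in $Y$.
\end{enumerate}
\end{lemma}

\begin{pf}
Since $p'$ is constant on the fibres of $p$, the map $\varphi$ is
injective on the closed points of $p'(X)$. So i) follows from Zariski's
Main Theorem. A $K$--separation is a surjective model dominating $p$,
so i) implies ii).
\end{pf}

\section{Normal Prevarieties}

For $K=k(X)^G$, the following result gives the theorem of the
introduction.

\begin{theorem}\label{main}
Let $X$ be a normal prevariety and let $k\subset K\subset k(X)$ be a
field. There is a normal separating model $p\colon X\to Y$ such that:
\begin{enumerate}
\item For every $K$--map $f$, the map $\wt f$ is regular on $\Int(p)$.
\item The set $p(X)\setminus\Int(p)$ has codimension at least three in
$Y$.
\item A $K$--separation exists if and only if this set is empty. In
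that case it is $p\colon X\to\Int(p)$.
\end{enumerate}
In particular, a $K$--separation exists if $d\le2$.
\end{theorem}

\begin{corollary}\label{orbits}
If an algebraic group $G$ acts on a normal prevariety $X$ with an orbit
of codimension at most two, then $X$ has a $G$--invariant
separation.\quad$\square$
\end{corollary}

A connected group either acts trivially or has an orbit of positive
dimension. This yields:

\begin{corollary}\label{threefolds}
Every action of a connected algebraic group on a normal variety of
dimension at most three has an AV--quotient.\quad$\square$
\end{corollary}

\begin{pf}[Proof of Theorem~\ref{main}]
We first show that ii) holds for every normal separating model $p$. Let
$\eta=p(\xi)$ have codimension at most two. If the codimension is at
most one, then all generizations of $\eta$ lie in $p(X)$, so
$\eta\in\Int(p)$. Otherwise Proposition~\ref{open} gives a model
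$p_\cB$ dominating $p$ with $p_\cB(\xi)\in\Int(p_\cB)$. By
Lemma~\ref{embedding}~i) we again have $\eta\in\Int(p)$. As
$p(X)\setminus\Int(p)$ is constructible, this proves ii).

To achieve i), start with any normal separating model $p$. For a
$K$--map $f$, let $N_f$ be the closed subset of $\Int(p)$ where $\wt f$
is not regular. Then
$$ N_{(f,f')}=N_f\cup N_{f'}. $$
We claim that for each closed $A\subset\Int(p)$ the family of all sets
$N_f\cap A$ has a largest member. We use noetherian induction. By the
displayed formula, we may assume that $A$ is irreducible. If its
generic point lies in some $N_f$, then $A$ itself is the largest member.
If not, then by Proposition~\ref{uniform} all $N_f\cap A$ lie in one
proper closed subset of $A$, and the induction hypothesis applies.

So there is a $K$--map $f_0$ with $N_f\subset N_{f_0}$ for all $f$.
Choose a normal model $p'$ with $p=\varphi\circ p'$ through which $f_0$
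factors. By Lemma~\ref{embedding}~i), the map $\varphi$ identifies
$\Int(p')$ with an open subset of $\Int(p)$. This subset misses
$N_{f_0}$, and hence every $N_f$. Replacing $p$ by $p'$, we obtain i).

If $p(X)=\Int(p)$, then i) says that $X\to\Int(p)$ is a
$K$--separation. The converse is Lemma~\ref{embedding}~ii).
\end{pf}

\section{Arbitrary Prevarieties}

We now drop normality. The loss of one in the codimension is
unavoidable, as Section~8 will show.

\begin{theorem}\label{nonnormal}
Let $X$ be any prevariety and let $k\subset K\subset k(X)$ be a field.
There are a separating model $p\colon X\to Y$ and an open set
$Y_0\subset\Int(p)$ such that $p(X)\setminus Y_0$ has codimension at
least two and $\wt f$ is regular on $Y_0$ for every $K$--map $f$. In
particular, a $K$--separation exists if $d\le1$.
\end{theorem}

Take a separating model $p\colon X\to Y$. The integral closure $\cB$ of
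$\OO_Y$ in $\cA$ is coherent. Replacing $p$ by $p_\cB$, we may assume
that $\OO_Y$ is integrally closed in $\cA$. Let
$\mu\colon X^\nu\to X$ and $\nu\colon Y^\nu\to Y$ be the
normalizations, and let $p^\nu\colon X^\nu\to Y^\nu$ be the induced map.

\begin{lemma}\label{branches}
Let $\eta\in p(X)$ have codimension one. Then $\wt f$ is regular at
$\eta$ for every $K$--map $f$, and $\nu^{-1}(\eta)\subset p^\nu(X^\nu)$.
\end{lemma}

\begin{pf}
Let $p'\colon X\to Y'$ be a model with $p=\varphi\circ p'$. Then
$\varphi_*\OO_{Y'}\subset\cA$. The fibre $\varphi^{-1}(\eta)$ is
nonempty, and it is finite for dimension reasons. By Zariski's Main
Theorem, $\varphi$ is an isomorphism over a neighbourhood of $\eta$.
With Lemma~\ref{models} this gives the first assertion. Applied to the
models $p_\cB$, it shows that $\cA_\eta$ equals $R:=\OO_{Y,\eta}$.

Write $\nu^{-1}(\eta)=\{\eta_1,\dots,\eta_r\}$ and suppose that
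$\eta_1\notin p^\nu(X^\nu)$. Choose a nonzero nonunit $t\in R$, so that
$L=R[1/t]$. On the noetherian scheme $X\times_Y\Spec R$, the
$t$--power torsion of the coherent sheaf $\mu_*\OO_{X^\nu}/\OO_X$ is
killed by a single power $t^n$. Let $g\in L$ be regular at
$\eta_2,\dots,\eta_r$. Then $g$ is regular on $X^\nu\times_Y\Spec R$,
and its class in that sheaf is killed by a power of $t$. Hence
$t^ng\in\cA_\eta=R$. But by the approximation theorem for valuations,
$g$ can have a pole of arbitrarily high order at $\eta_1$. This is a
contradiction.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{nonnormal}]
Let $\eta\in p(X)$ have codimension at most one. Then
$\eta\in\Int(p)$. We claim that all $\wt f$ are regular along one dense
open subset $A_0$ of $A:=\ol{\{\eta\}}$. If $A=Y$, this is
Proposition~\ref{uniform}, applied over the normal locus of $Y$.

Let $\eta$ have codimension one. By Lemma~\ref{branches} we can apply
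Proposition~\ref{uniform} to $p^\nu$ and each point of $\nu^{-1}(\eta)$.
Since $\nu$ is finite, we obtain a dense open $A_0\subset A$ such that
$\nu^{-1}(A_0)\subset p^\nu(X^\nu)$ and all $\wt f\circ\nu$ are regular
along $\nu^{-1}(A_0)$. We may also assume that no associated point of
the torsion sheaf $\mathcal F:=\nu_*\OO_{Y^\nu}/\OO_Y$, except possibly
$\eta$, specializes to a point of $A_0$.

Let $y\in A_0$ be closed, let $f\colon X\to Z$ be a dominant $K$--map,
and let $z$ be its value on $p^{-1}(y)$. Then $\wt f\circ\nu$ sends all
of $\nu^{-1}(y)$ to $z$. So any $g\in\OO_{Z,z}$ lies in
$(\nu_*\OO_{Y^\nu})_y$. Some point of $\nu^{-1}(y)$ is a specialization
of a point of $\nu^{-1}(\eta)$. Thus $z$ is a specialization of
$\wt f(\eta)$, and $g\in\OO_{Y,\eta}$. Hence the class of $g$ in
$\mathcal F_y$ vanishes at all associated points of $\mathcal F_y$, so
it is zero. This means $g\in\OO_{Y,y}$, and the claim follows.

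Let $N$ be the closure in $\Int(p)$ of the set of points where some
$\wt f$ is not regular. By the claim, $N$ has no irreducible component
of codimension at most one. So $Y_0:=\Int(p)\setminus N$ is as required.
\end{pf}

\section{AS--Quotients and PV--Quotients}

Enlarging the category of targets may change the quotient or destroy
it, see \cite[Example~4.5 and Section~7]{AH1}. So the following
statements need their own proofs.

\begin{theorem}\label{others}
Let a group $G$ act on a normal prevariety $X$, and put $K:=k(X)^G$.
\begin{enumerate}
\item If $\trdeg_kK\le2$, then the action has an AS--quotient.
\item If $\trdeg_kK\le1$, then the action has a PV--quotient.
\end{enumerate}
\end{theorem}

Both bounds are optimal by \cite[Propositions~5.2 and~7.2]{AH1}.

\medskip

\begin{pf}
We begin with i). An integral object of AS has a dense open subscheme
and hence a function field. So we can define $K$--maps, $L$ and models
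with targets in AS. Lemma~\ref{models} keeps its proof. So does
Lemma~\ref{embedding}: a separated quasifinite algebraic space over a
scheme is a scheme \cite[II.6]{Kn}, so Zariski's Main Theorem can be
applied on \'etale charts of $Y$.

It suffices to show that every normal separating model $p\colon X\to Y$
has an open image. Indeed, any invariant map factors through a normal
model $p'$ dominating $p$, and then $p'(X)\to p(X)$ is an isomorphism
by Lemma~\ref{embedding}~i).

Openness is clear if $\dim Y\le1$. Let $\dim Y=2$ and let $x\in X$ be
closed. Choose an affine variety $V$, \'etale over $Y$, with a point $v$
above $p(x)$. Then $X_V:=X\times_YV$ is a finite disjoint union of
normal prevarieties, each dominating $V$. Let $\mathcal K_X$ and
$\mathcal K_Y$ be the sheaves of rational functions, and define $\cA$
as the intersection of $p_*\OO_X$ and $\mathcal K_Y$ in
$p_*\mathcal K_X$. This construction commutes with \'etale base change,
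so $\cA|_V$ is the algebra attached to $X_V\to V$ in Section~2.

The quasicoherent sheaf $\cA$ is the union of its coherent subsheaves
\cite[III.1]{Kn}. By Proposition~\ref{open}~i) it therefore has a
subalgebra $\cB$ of finite type with $(\cB|_V)_v=(\cA|_V)_v$. By
Proposition~\ref{open}~ii), the map $X_V\to Y_\cB\times_YV$ sends
$(x,v)$ to an interior point of its image. Since \'etale maps are open,
$p_\cB(x)\in\Int(p_\cB)$. Lemma~\ref{embedding}~i) gives
$p(x)\in\Int(p)$.

For ii), let $p\colon X\to Y$ be the invariant separation from
Theorem~\ref{main}. Consider a nonconstant invariant regular map
$f\colon X\to Z$ to a prevariety, which we may take dominant. Then
$\dim Z=1$. The map $f$ lifts to the normalization of $Z$, which in turn
maps with finite fibres to the smooth projective curve with function
field $k(Z)$. The composition is a $K$--map, so it factors through $p$.
Hence $k(Z)\subset k(Y)$, and $f$ is constant on the connected
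components of the fibres of $p$. If $Y$ is a point, there is no such
$f$, and we are done. So let $Y$ be a smooth curve.

By a {\it block} we mean the union of the $G$--translates of a connected
component of a closed fibre of $p$. Each fibre is a finite disjoint
union of closed blocks. Let $Y'$ be the normalization of $Y$ in the
algebraic closure of $k(Y)$ in $k(X)$. Then $G$ acts on $Y'$ through a
finite group, and the equivariant map $X\to Y'$ has irreducible general
fibres. The map $X\to Y'/G$ factors through $p$, so $Y'/G=Y$. Thus the
fibres of $p$ over some dense open $Y^*\subset Y$ are single blocks.

For each block $B$ over a point $y\notin Y^*$ take a copy of
$Y^*\cup\{y\}$, and glue these copies to $Y^*$ along $Y^*$. This gives
a smooth prevariety $\widehat Y$. The restrictions of $p$ to
$p^{-1}(Y^*)$ and to the open sets $p^{-1}(Y^*)\cup B$ define an
invariant surjection $\widehat p\colon X\to\widehat Y$ whose closed
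fibres are the blocks. It is flat, and hence open. Any $f$ as above is
constant on blocks, so $f=\widehat f\circ\widehat p$ with a unique
continuous map $\widehat f$. A regular function on an open set
$Z_0\subset Z$ belongs to $k(\widehat Y)$. It has no pole on
$\widehat f^{-1}(Z_0)$, because it has none on $f^{-1}(Z_0)$. So
$\widehat f$ is regular, and $\widehat p$ is a PV--quotient.
\end{pf}

\section{A Finite Group Action on a Smooth Threefold without
AV--Quotient}

We use the language of fans \cite{Fu}. Let $G:=\ZZ/3\ZZ$ permute the
coordinates of $\ZZ^3$ cyclically, and put
$$ w_1:=(1,5,2),\quad w_2:=(2,1,5),\quad w_3:=(5,2,1),\qquad
\tau_i:=\cone(e_i,w_i). $$
The linear form $(2,0,-1)$ takes the values $2,0$ on $e_1,w_1$ and the
values $0,-1$ on $e_2,w_2$. So $\tau_1\cap\tau_2=\{0\}$. By symmetry,
the regular cones $\tau_i$ are the maximal cones of a $G$--stable fan.
Let $X$ be the associated smooth toric variety.

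\begin{proposition}\label{finite}
The action of $G$ on $X$ has no AV--quotient.
\end{proposition}

\begin{pf}
The identity of $\ZZ^3$ defines an equivariant birational map
$\varrho\colon X\to k^3$. It sends the divisors belonging to the $w_i$
to the origin. It maps the rest of $X$ isomorphically onto the
complement $U$ of the coordinate axes. So $\varrho(X)=U\cup\{0\}$ is
not open, and neither is the image of the induced map
$p\colon X\to k^3/G$. By Lemma~\ref{embedding}~ii) it suffices to show
that the normal model $p$ is separating. For this we must check that
every invariant regular map $f\colon X\to Z$ to a variety is constant
on $\varrho^{-1}(0)$.

The distinguished points $x_i$ of the cones $\tau_i$ form a $G$--orbit.
Let $Z_0$ be an affine open neighbourhood of their common image. For
$h\in\OO(Z_0)$ write $g:=f^*h=a/b$ with coprime polynomials
$a,b\in k[t_1,t_2,t_3]$. The function $g$ is regular at $x_i$, which
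lies on the divisor belonging to $e_i$. So no $t_i$ divides $b$. Since
$g$ is invariant, $G$ multiplies $b$ by scalars. Hence the set $M$ of
exponents occurring in $b$ is $G$--stable.

On the chart $X_{\tau_1}\cong k^2\times k^*$, write $b$ as a monomial
times a regular function $b'$ that vanishes identically on neither
boundary divisor. Every component of the zero set of $b'$ meets the
torus and is therefore a pole of $g$. So $b'(x_1)\ne0$. This means that
some $u\in M$ minimizes both $e_1$ and $w_1$ on $M$. As $t_1$ does not
divide $b$, we have $u=(0,m,n)$. Since also $(n,0,m)\in M$, evaluating
$w_1$ gives
$$ 5m+2n\ \le\ n+2m. $$
Hence $u=0$, that is, $b(0)\ne0$. Thus the rational map
$f\circ\varrho^{-1}$ is regular at the origin, and $f$ is constant on
$\varrho^{-1}(0)$.
\end{pf}

So connectedness is needed in Corollary~\ref{threefolds}. The example
also shows that Theorem~\ref{main} is optimal for each $d\ge3$. Let $G$
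act on the first factor of $X\times k^{d-3}$. Then $p\times{\rm id}$ is
a normal separating model. Let $p'$ be any separating model with
property~i) of the theorem. The map induced by $p\times{\rm id}$ on
$\Int(p')$ is injective and birational, hence an open embedding. So
$\Int(p')$ misses $p'(\varrho^{-1}(0)\times k^{d-3})$. This set has
dimension $d-3$, since $p'$ and $p\times{\rm id}$ have the same fibres.

\section{A $k^*$--Action on a Non--Normal Threefold without
AV--Quotient}

In the polynomial ring $k[u,v,y]$ put $x:=uv$, and for $i=1,2$ set
$$ a_i:=y^i(y-1),\qquad B_i:=k[a_i]+x\,k[x,y]. $$
The algebra $B_i$ is generated by $a_i,x,xy,\dots,xy^i$. Glue
$$ X_1:=\Spec B_1[u^{\pm1}]\qquad\text{and}\qquad
X_2:=\Spec B_2[v^{\pm1}] $$
along their common open subset
$\{x\ne0\}=\Spec k[u^{\pm1},v^{\pm1},y]$. On the resulting prevariety
$X$ the functions $u$ and $v$ are regular, with $X_1=\{u\ne0\}$ and
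$X_2=\{v\ne0\}$. So $X$ is a quasiaffine threefold. Its normalization
is the toric variety $(k^2\setminus\{0\})\times k$. Let $k^*$ act with
weights $1,-1,0$ on $u,v,y$. Then $X_i\cong\Spec B_i\times k^*$
equivariantly. So the action is free, and all orbits have codimension
two.

\begin{proposition}
The action of $k^*$ on $X$ has no AV--quotient.
\end{proposition}

\begin{pf}
An invariant regular map $f\colon X\to Z$ to a variety induces regular
maps $\Spec B_i\to Z$. Their pullbacks to $k^2=\Spec k[x,y]$ agree for
$x\ne0$, so they are one and the same map $F\colon k^2\to Z$. The curve
$c(y):=F(0,y)$ factors through both $a_1$ and $a_2$.

We claim that $c$ is constant. Otherwise there is an $h$ in the maximal
ideal of $\OO_{Z,c(0)}$ with $h\circ c\ne0$. Write
$h\circ c=\alpha_i\circ a_i$ with rational functions $\alpha_i$
vanishing at zero. Then
$$ \ord_0(h\circ c)\ =\ i\cdot\ord_0(\alpha_i)\ =\
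i\cdot\ord_1(h\circ c)\ >\ 0 $$
for both $i=1$ and $i=2$, which is impossible.

Now suppose that $f$ is an AV--quotient, and put
$R:=\OO_{Z,c(0)}\subset k(x,y)$. The functions $xy^n$, $n\ge0$, are
regular and invariant on $X$, so they belong to $R$. They generate a
nonzero ideal $I$ with $yI\subset I$. Since $R$ is noetherian, $y$ is
integral over $R$. But all elements of $R$ are regular and constant
along the line $x=0$ in $k^2$. Restricting an integral equation to this
line, we find that $y$ takes only finitely many values there, a
contradiction.
\end{pf}

\end{document}
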